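# Transition between traveling and stationary convection in binary fluids at small Lewis number

Claude

*Autonomous unpublished manuscript*

**Abstract.** For negative separation ratio $\psi$, traveling convection waves in a binary fluid merge with stationary rolls at a reduced Rayleigh number $r^*$. This point is located rigorously for the untruncated Oberbeck–Boussinesq equations with rigid, impermeable plates as the Lewis number $L$ tends to zero. It has a finite limit, fixed by the circulation, Nusselt number and drift mobility of a roll in the pure fluid. For weak coupling the limit is explicit: at Prandtl number 10, $r^*-1\simeq1.35|\psi|+0.52L$. The analysis also gives the turning point of the stationary branch, $r^s-1\simeq1.672\sqrt{L|\psi|}$, and the coupling at which the transition passes through it. The proof uses a weighted estimate for the variation of the concentration along streamlines that remains effective at no-slip plates.

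## I. Introduction

In a binary liquid heated from below, the Soret effect supplies a concentration gradient, the flow stirs it, and the resulting buoyancy acts back on the flow. For $\psi<0$ this loop produces traveling waves (TWs). They slow down with increasing heating and end at $r^*$ on the branch of stationary overturning convection (SOC). The transition has been measured [5], as has the concentration contrast between adjacent rolls that drives the waves [6].

Hollinger and Lücke [1] computed the phase diagram for weak coupling at $L=0.01$, keeping one velocity mode. They fitted the SOC saddle node by $1+1.636\sqrt{-L\psi}$ and saw the merging point move through it as $|\psi|$ decreases. They also found $r^*$ to be very sensitive to the concentration boundary layers: halving the grid spacing of Ref. [2] moved it from 1.65 to 1.45. A few-mode model [3] reproduces the topology and gives 1.518 for the saddle-node coefficient.

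The closest analytical work is by Bensimon, Pumir and Shraiman [4]. They expanded in $\psi$ around the pure-fluid roll and treated the concentration by formal boundary-layer theory and numerically. The view of the concentration as a passive scalar that acts back on a nearly pure roll comes from that work and, for steady thermohaline convection, from Proctor [7]. I know of no earlier proof that the transition occurs in the field equations, nor of a controlled result for its position as $L\to0$.

This article supplies both. In the limit, the transition occurs where
$$|\psi|=\frac{2\Gamma}{\lambda N\mu}.\tag{1.1}$$
Here $\lambda$ is the wavelength, and $\Gamma$, $N$, $\mu$ are the circulation, Nusselt number and drift mobility of the pure-fluid roll. No mode is discarded and the bulk Soret effect is retained. The result is unconditional on an interval of $\psi$ that does not depend on $L$. Beyond that interval it holds as long as the pure roll is nondegenerate in a sense defined below.

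Section II describes the system. Section III determines the concentration field and its response to a drift. Section IV proves (1.1), derives the weak-coupling phase boundaries and compares them with numerical results.

## II. System

### A. Balance equations and boundary conditions

In the units of Ref. [1], with $\mathbf u=(u,w)$ and $\nabla\cdot\mathbf u=0$,
$$\begin{aligned}\sigma^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u&=-\nabla p+\Delta\mathbf u+R(T+C)\mathbf e_z,\\(\partial_t+\mathbf u\cdot\nabla)T&=\Delta T,\\(\partial_t+\mathbf u\cdot\nabla)C&=L\Delta(C-\psi T).\end{aligned}\tag{2.1}$$
On the plates $z=\pm\frac12$ one has $\mathbf u=0$, $T=\mp\frac12$ and $\partial_z(C-\psi T)=0$. All fields have period $\lambda=2\pi/k$ in $x$. The Prandtl number $\sigma>0$ is fixed, and $k$ is fixed near its critical value $3.116$. Let $R_c$ be the pure-fluid threshold at this $k$, and put $r=R/R_c$.

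We consider states that are stationary in a frame moving with velocity $v$. As in [1,2], they have the mirror glide symmetry: $w$, $T$ and $C$ are *glide-odd*, meaning $y(x+\lambda/2,-z)=-y(x,z)$.

Unmarked integrals are over one period, $\oint$ is over both plates, $\langle\cdot\rangle$ is the volume average, and $\|\cdot\|$ is the $L^2$ norm. Let $J(f,y)=f_xy_z-f_zy_x$.

### B. Elimination of the bulk Soret effect

The substitution
$$C=\frac{\psi}{1-L}(s-LT),\qquad \mathcal R=R\,\frac{1-L-L\psi}{1-L},\qquad\tilde\psi=\frac{\psi}{1-L-L\psi}\tag{2.2}$$
is of the type used by Knobloch [10]. It turns the buoyancy into $\mathcal R(T+\tilde\psi s)$. The field $s$ is advected and diffused without sources, and $s_z=T_z$ on the plates.

Write the critical mode as $w_c=W(z)\cos kx$ with $W(0)=1$. Its temperature is $\theta_c$ and its streamfunction is $\phi_c=k^{-1}W\sin kx$. Measure $\mathbf u$, $v$ and $\theta=T+z$ in units of an amplitude $A$. Define the glide-odd comoving streamfunction by $(u-v,w)=(-\Phi_z,\Phi_x)$, and put
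$$\epsilon=L/A,\qquad K=-\tilde\psi/A^2 .$$
Then (2.1) is equivalent to the flow problem
$$\begin{gathered}\Delta\mathbf u-\nabla p+\mathcal R(\theta+Ab)\mathbf e_z=A\sigma^{-1}J(\Phi,\mathbf u),\qquad\Delta\theta+w=AJ(\Phi,\theta),\\ \int(w-w_c)We^{ikx}=0,\end{gathered}\tag{2.3}$$
coupled through $b=-Ks$ to
$$J(\Phi,s)=\epsilon\Delta s,\qquad s_z=-j\ \text{ on the plates},\qquad j=1-A\theta_z.\tag{2.4}$$
The integral condition fixes amplitude and phase, so $\mathcal R$ and $v$ are unknowns in (2.3). The lateral mean of $j$ is the Nusselt number $N$. On the plates $\Phi=\pm q/2$, where $q=v-\langle u\rangle$.

### C. Pure-fluid rolls

Let $Q$ be the cell $0<x<\lambda/2$. Let $\delta$ be the distance from the nearest plate, and $\xi$ the distance from the nearest side $x\in\frac\lambda2\mathbb Z$.

Consider a glide-odd $\Phi\in C^3$ that is odd in $x$ and has $\Phi=\Phi_z=0$ on the plates. Call it a *regular roll* if $\Phi/(\xi\delta^2)$ has a positive lower bound in $Q$ and the only critical point inside $Q$ is a nondegenerate maximum. This property survives small $C^3$ perturbations with the same symmetries and boundary conditions.

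For $b=0$, (2.3) gives the pure-fluid rolls. With $\chi=\operatorname{sgn}\sin kx$, define
$$\Gamma=-\int_Q\Delta\Phi,\qquad\mu=\frac{dq}{dB}\Big|_{B=0}\ \text{ for }b=B\chi,\qquad K_0(A)=\frac{2\Gamma}{\lambda N\mu}.\tag{2.5}$$
Thus $\Gamma$ is the circulation around a roll, and $\mu$ is its drift velocity, relative to the mean flow, per unit square-wave buoyancy. In the original units, the right side of (1.1) is $\Psi(A)=A^2K_0(A)$.

The pure-fluid branch is *regular up to* $A_0$ if for $0<A\le A_0$:

- the linearization of (2.3) in $(\mathbf u,\theta,\mathcal R,v)$ is invertible among glide-symmetric fields;
- $\Phi$ is a regular roll;
- $\mu>0$ and $dv/dB\ne0$.

These conditions involve neither $L$ nor $\psi$.

**Lemma 1.** *The branch is regular up to some $A_0>0$, and*
$$\Psi=k^2\tau_0(N-1)\,[1+O(A)],\qquad\tau_0=\frac{\sigma^{-1}\langle|\mathbf u_c|^2\rangle+R_c\langle\theta_c^2\rangle}{R_c\langle w_c\theta_c\rangle}.\tag{2.6}$$

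*Proof.* Put $U=(\mathbf u,\theta)=U_c+AU_1$ and $\mathcal R=R_c+A\mathcal R_1$, and divide (2.3) by $A$. At $A=0$ the system is linear in $(U_1,\mathcal R_1,v)$. It contains the self-adjoint Bénard operator, whose kernel is spanned by $U_c$ and $\partial_xU_c$. The two solvability conditions are
$$\mathcal R_1\langle w_c\theta_c\rangle=-R_c\langle bw_c\rangle,\qquad v\,\tau_0\langle w_c\theta_c\rangle=\langle b\phi_c\rangle.\tag{2.7}$$
So the system is uniquely solvable, and the implicit function theorem applies down to $A=0$.

At $A=0$ we have $\langle u\rangle=0$ and $\mu=dv/dB=\langle|\phi_c|\rangle/(\tau_0\langle w_c\theta_c\rangle)$. Since $\int W''dz=0$, also $\Gamma=k^2\int_Q\phi_c$. Hence $K_0(0)=k^2\tau_0\langle w_c\theta_c\rangle$. With $N-1=A^2\langle w\theta\rangle$ this gives (2.6).

It remains to see that $\phi_c$ is regular. The profile $W$ is the positive eigenfunction of the map $W\mapsto\tilde W$, where $(k^2-\partial_z^2)\Theta=W$ and $(k^2-\partial_z^2)^2\tilde W=\Theta$, with $\Theta=\tilde W=\tilde W'=0$ on the plates. If $W$ is even, positive and nonincreasing in $|z|$, so is $\Theta$, by the maximum principle.

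The function $Y=\tilde W''-k^2\tilde W$ is orthogonal to $\cosh kz$ and strictly convex wherever $Y\ge0$. Therefore $Y(\frac12)>0$ and $Y'(\frac12)>0$. The maximum principle on $(0,\frac12)$ gives $Y'>0$, and then $\tilde W'<0$ and $\tilde W''(0)<0$. Also $\tilde W''(\frac12)=Y(\frac12)>0$. This cone of profiles is thus invariant, and by the Krein–Rutman theorem $W$ has these properties. ∎

## III. Concentration field at large Péclet number

In this section $\Phi$ is a regular roll, $\mathcal D=J(\Phi,\cdot)$ and $h=\epsilon^{1/3}$. The flux $j$ is even in $x$, glide-invariant and bounded in $C^1$.

The sign $\lesssim$ hides a constant. The sign $\lessapprox$ hides $C_\nu h^{-\nu}$ for every $\nu>0$. The constants are uniform on a small $C^3$ neighborhood of a compact family of regular rolls.

### A. Streamlines

Put $\rho=\xi+\delta$. Taylor's theorem gives
$$|w|\lesssim\delta^2,\qquad|u_x|+|\nabla w|\lesssim\delta,\qquad|u_z|\lesssim\xi.\tag{3.1}$$
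It also gives $|u|\gtrsim\xi\delta$ near the plates, and $|\nabla\Phi|\gtrsim\delta\rho$ away from the roll centers. Near the corners the streamlines are monotone arcs.

For $0<t<t_m=\max\Phi$, let $\gamma_t=\{\Phi=t\}$ and $d\tau=dl/|\nabla\Phi|$, so that $dx\,dz=d\tau\,dt$. The circulation
$$\Gamma(t)=\int_{\gamma_t}|\nabla\Phi|^2d\tau=-\int_{\Phi>t}\Delta\Phi$$
is comparable to $t_m-t$.

Choose $\beta$, a constant multiple of $h^2$, such that $\mathcal B=\{|\Phi|\le\beta\}$ contains the strips $\delta\le2h$. Its area is $O(h)$.

There is $c\in(0,1)$ with the following property. Every point of $\mathcal B\cap Q$ with $\delta>h$ is joined to each line $z=z_0$, $|z_0|<\frac14$, by a streamline arc on which $\delta>ch$. Near the sides one follows the streamline away from the plate. Elsewhere $\Phi\gtrsim h^2$, so $\delta\gtrsim h$ on the whole streamline.

Let $\gamma_t'=\gamma_t\cap\{\delta>ch\}$. Away from the center $\delta\,d\tau\lesssim dl/\rho$, and near it the period is bounded. Hence
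$$\int_{\gamma_t'}\delta\,d\tau\lessapprox1,\qquad\mathcal T(t):=\int_{\gamma_t}d\tau\lessapprox t^{-1/2}\quad(t>\beta).\tag{3.2}$$
The second bound uses $\delta\gtrsim\sqrt t$ on $\gamma_t$.

### B. Variation along streamlines

Homogenization inside closed streamlines is classical [8]. It is usually quantified by a bound on $\|\mathcal Dy\|$ due to Heinze [9]. That bound is too weak here, because the fluid moves slowly along the plates. We use instead
$$m=\frac{\delta^2}{(\delta+h)^3},\qquad P_y=\|m^{1/2}\mathcal Dy\|,\qquad G_y=\|\nabla y\|.$$

**Lemma 2.** *If $y\in H^2$ and $\pm\mathcal Dy=\epsilon(\Delta y+e)$, then $P_y\lesssim h^{3/2}G_y+h^3\|m^{1/2}e\|$.*

*Proof.* Multiply by $\pm m\mathcal Dy$. Since $\mathbf u=0$ on the plates,
$$\int m\,\mathcal Dy\,\Delta y=-\int m_zy_z\mathcal Dy-\int m\,\partial_iy\,\partial_iu_l\,\partial_ly+\tfrac12\int m_zw|\nabla y|^2.$$
Here $|m_z|\le2m/\delta$. Near the plates, $\xi\delta|y_x|\lesssim|uy_x|\lesssim|\mathcal Dy|+\delta^2|y_z|$. By (3.1), each of the three integrands is therefore
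$$\lesssim m\delta|\nabla y|^2+m\delta^{-1}|\mathcal Dy||\nabla y|.$$
As $m\delta\le1$ and $m/\delta^2\le1/\epsilon$, we get
$$P_y^2\lesssim\epsilon G_y^2+\epsilon^{1/2}P_yG_y+\epsilon P_y\|m^{1/2}e\|.\qquad∎$$

Let $V(t)=\int_{\gamma_t'}|\mathcal Dy|\,d\tau$. For $t>\beta$ this bounds the oscillation of $y$ on $\gamma_t$. Fix a small $\delta_1>0$.

**Lemma 3.** *For glide-odd $y\in H^1$,*
$$\int_0^{t_m}V^2dt\lessapprox P_y^2,\tag{3.3}$$
$$\oint y^2+h^{-1}\int_{\mathcal B}y^2\lessapprox h^{-2}P_y^2+hG_y^2,\tag{3.4}$$
$$\int_{\mathcal B\cap\{\delta>\delta_1\}}y^2\lessapprox P_y^2+h^4G_y^2.\tag{3.5}$$

*Proof.* On $\gamma'_t$ one has $1/m\lesssim\delta$. So (3.3) follows from (3.2) and the Cauchy–Schwarz inequality.

Choose $t_0\in(\beta,2\beta)$ with $V(t_0)\lessapprox P_y/h$. Choose $|z_0|<\frac14$ with $\int y_x^2(x,z_0)\,dx\le2G_y^2$. On the line $z=z_0$, the set $|\Phi|\le2\beta$ consists of two intervals of length $O(h^2)$. On each of them $y$ varies by $O(hG_y)$.

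Each interval meets both $\gamma_{t_0}$ and its glide image, and $y$ takes opposite values on these two curves. Hence on both intervals
$$|y|\le y_0\lessapprox P_y/h+hG_y .$$
It follows that $|y|\le V(|\Phi|)+y_0$ on $\mathcal B\cap\{\delta>h\}$.

By (3.2), a streamline spends a time $\lessapprox1$ in $\delta>\delta_1$ and a time $\lessapprox1/h$ in $\delta>h$. Integrating over $0<t<\beta$ gives (3.5), and also
$$\int_{\mathcal B\cap\{\delta>h\}}y^2\lessapprox h^{-1}P_y^2+h^3G_y^2.$$
On each vertical line,
$$\sup_{\delta<h}y^2\lesssim h^{-1}\int_{h<\delta<2h}y^2dz+h\int y_z^2dz.$$
Integration in $x$ yields (3.4). ∎

### C. Stationary concentration field

**Lemma 4.** *The glide-odd solution of (2.4) satisfies, for every $\ell<\infty$,*
$$G_s\lessapprox h^{1/2},\quad P_s\lessapprox h^2,\quad\oint s^2\lessapprox h^2,\quad\|s\|_{L^2(\delta>\delta_1)}\lessapprox h^2,\quad\|s\|_{L^\ell}\lessapprox h^{2/3}.$$

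*Proof.* The energy identity and Lemmas 2 and 3 give
$$G_s^2=\oint s\,\partial_ns\lesssim\Big(\oint s^2\Big)^{1/2}\lessapprox h^{1/2}G_s.$$
This proves the first three bounds.

By uniqueness $s$ is even in $x$. It is therefore odd under the half-turn of $Q$, which preserves $\Phi$. So $s$ vanishes somewhere on each $\gamma_t$, and $|s|\le V(t)$ there for $t>\beta$. With (3.3) and (3.5) this proves the fourth bound.

Finally, let $Z^2=\|\nabla(s|s|)\|$. Since $s|s|$ has zero mean, Sobolev's inequality bounds every $L^\ell$ norm of $s$, in the layer and on the plates, by $C_\ell Z$. Multiply (2.4) by $s^3$ and use Hölder's inequality:
$$Z^4\lesssim\oint|s|^3\lesssim\Big(\oint s^2\Big)^{1-\nu}Z^{1+2\nu}\qquad\text{for every small }\nu>0.$$
Hence $Z\lessapprox h^{2/3}$. ∎

### D. Response to a drift

Perturb $\Phi$ by a glide-odd $\Phi_1$ that equals $\pm q_1/2$ on the plates, and $j$ by a glide-invariant $j_1$. The linear response is the glide-odd solution of
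$$\mathcal Ds_1-\epsilon\Delta s_1=-J(\Phi_1,s),\qquad\partial_zs_1=-j_1\ \text{ on the plates}.\tag{3.6}$$
Although the source in (3.6) is divided by $\epsilon$, the response stays finite and becomes a square wave.

**Proposition 5.** *There is $\alpha>1$ such that*
$$\Big\|s_1+\frac{\lambda N}{2\Gamma}\,q_1\chi\Big\|_{L^\alpha}\lesssim\epsilon^{1/60}\big(\|\Phi_1\|_{C^1}+\|j_1\|_{C^0}\big).\tag{3.7}$$

*Proof.* Normalize the bracket to 1. We compute $\int fs_1$ for an arbitrary glide-odd $f$ with $|f|\le1$.

*Step 1: streamline averaging of the adjoint problem* (cf. [11]). Define an odd function $F$ by
$$F'(t)=\Gamma(t)^{-1}\int_{\Phi>t}f\qquad(\beta\le t\le t_m-\beta),$$
with $F'$ continued as a constant to $0$ and to $t_m$. Then $|F'|\lesssim1$ and $|F''|\lesssim\mathcal T/\Gamma(t)$. By (3.2),
$$\|\nabla F'(\Phi)\|^2\lesssim\int_\beta^{t_m-\beta}\frac{\mathcal T^2}{\Gamma(t)}\,dt\lessapprox1.\tag{3.8}$$

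Put $e=f+\Delta F(\Phi)$. Since $\int m\lessapprox1$ and $m|\nabla\Phi|^2\lesssim1$, (3.8) gives $\|m^{1/2}e\|\lessapprox1$. For $\beta<t<t_m-\beta$,
$$\int_{\gamma_t}e\,d\tau=\int_{\gamma_t}f\,d\tau+(\Gamma F')'=0,\qquad\int_{\gamma_t}|e|\,d\tau\lesssim\mathcal T.$$
In $\mathcal B$ and in the two central discs of area $O(h^2)$, $e$ is bounded.

Let $\zeta$ be the glide-odd solution of $-\mathcal D\zeta=\epsilon(\Delta\zeta+e)$ with $\zeta_z=0$ on the plates. Then $G_\zeta^2=\int e\zeta$. This integral has three contributions:

- The streamlines with $\beta<t<t_m-\beta$ give $\lesssim\int V\mathcal T\,dt\lessapprox P_\zeta$, by (3.2) and (3.3).
- The set $\mathcal B$ gives $\lessapprox P_\zeta+h^{3/2}G_\zeta$, by (3.4) and $|\mathcal B|\lesssim h$.
- The discs give $\lessapprox h^2G_\zeta$, by Sobolev's inequality.

With Lemma 2 we obtain $G_\zeta^2\lessapprox h^{3/2}G_\zeta+h^3$. Hence
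$$G_\zeta\lessapprox h^{3/2},\qquad P_\zeta\lessapprox h^3.\tag{3.9}$$

The function $\eta=F(\Phi)+\zeta$ satisfies $-\mathcal D\eta-\epsilon\Delta\eta=\epsilon f$, with $\eta_z=0$ and $\eta=\zeta$ on the plates. Testing (3.6) with $\eta$ gives
$$\int fs_1=-\frac1\epsilon\int F(\Phi)J(\Phi_1,s)-\frac1\epsilon\int\zeta J(\Phi_1,s)+\oint\zeta\,\partial_ns_1.\tag{3.10}$$
The last term is $O(G_\zeta)$.

*Step 2: the main term.* Integrate by parts and use $\mathcal Ds=\epsilon\Delta s$. The first term of (3.10) becomes
$$\int\Phi_1F'(\Phi)\Delta s=-q_1\lambda NF'(0)-\int\nabla[\Phi_1F'(\Phi)]\cdot\nabla s.$$
The remaining integral is $\lessapprox h^{1/2}$ by (3.8) and Lemma 4. Moreover $F'(0)=(2\Gamma)^{-1}\int f\chi+O(h)$.

*Step 3: the remainder.* Put $a=h^{8/9}$. Take a cutoff $\vartheta$ that equals 1 where $\delta<\delta_1$ and $\rho>2a$, vanishes where $\delta>2\delta_1$ or $\rho<a$, and has $\delta|\nabla\vartheta|\lesssim1$. Split
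$$\Phi_1=\Phi_A+\Phi_B,\qquad\Phi_A=\vartheta\,(\Phi_1\mp q_1/2),$$
subtracting the value on the nearest plate. Then $|\Phi_A|\lesssim\delta$. The part $\Phi_B$ is constant on each plate, and $\nabla\Phi_B$ is bounded and vanishes where $\vartheta=1$.

Lemma 4 and (3.9) give
$$\Big|\int\zeta J(\Phi_B,s)\Big|=\Big|\int sJ(\Phi_B,\zeta)\Big|\lessapprox h^{3/2}\big(h^2+ah^{2/3}\big)\lesssim h^{3+1/18}.$$

For the other part, $\int\zeta J(\Phi_A,s)=\int\Phi_AJ(s,\zeta)$. Let $\delta_*=h^{3/2}a^{-1/2}$. The strips $\delta<\delta_*$ contribute
$$\lesssim\delta_*G_sG_\zeta\lessapprox h^{7/2}a^{-1/2}.$$
Elsewhere we use
$$|\nabla\Phi|\,|J(s,\zeta)|\le|\nabla s||\mathcal D\zeta|+|\nabla\zeta||\mathcal Ds|.$$
On the support of $\Phi_A$ one has $|\Phi_A|/|\nabla\Phi|\lesssim1/\rho$. For $\delta\ge\delta_*$ one also has
$$m^{-1/2}/\rho\lesssim\rho^{-1/2}+h^{3/2}/(\delta\rho)\lesssim a^{-1/2}.$$
So this region contributes
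$$\lesssim a^{-1/2}(G_sP_\zeta+G_\zeta P_s)\lessapprox h^{7/2}a^{-1/2}=h^{3+1/18}.$$
The second term of (3.10) is therefore $\lessapprox h^{1/18}$.

*Step 4: conclusion.* Take for $f$ the sign of the function on the left of (3.7). Steps 1–3 show that its $L^1$ norm is $\lessapprox\epsilon^{1/54}$. The energy identity for (3.6) bounds its $L^2$ norm by $O(1/\epsilon)$. Interpolation gives (3.7) for $\alpha$ close to 1. ∎

## IV. Results

### A. Transition from stationary rolls to traveling waves

**Theorem 6.** *Let the pure-fluid branch be regular up to $A_0$, and let $K_1>0$. There are constants $\epsilon_0,c_0>0$ such that the following holds for $0<A\le A_0$, $0<\epsilon\le\epsilon_0$ and $0\le K\le K_1$. Put*
$$\Lambda=K/K_0(A)=|\tilde\psi|/\Psi(A).$$

*(a) Equations (2.1) have a SOC solution of amplitude $A$ that is close to the pure roll and depends continuously on the parameters.*

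*(b) Where $|\Lambda-1|>c_0\epsilon^{1/60}$, no other branch of glide-symmetric stationary or traveling states of period $\lambda$ meets this family.*

*(c) On every parameter path along which $\Lambda$ passes from one side of the window $|\Lambda-1|\le c_0\epsilon^{1/60}$ to the other, left- and right-traveling waves with $v\ne0$ bifurcate from the SOC.*

*(d) Close to the bifurcation, the part of $C$ that is odd in $x$ equals*
$$|\psi|\,\frac{\lambda N}{2\Gamma}\,(v-\langle u\rangle)\,\chi,\tag{4.1}$$
*with relative error $O(\epsilon^{1/60})$ in $L^\alpha$.*

Since $\tilde\psi=\psi[1+O(L)]$, the condition $\Lambda=1$ becomes (1.1) in the limit. A mixture with fixed $L$ and $\psi$ corresponds to a path on which only $A$ varies.

*Proof. Reduction.* By the implicit function theorem and Stokes regularity, (2.3) determines
$$(\mathbf u,\theta,\mathcal R,v)\in W^{2,\alpha}\times W^{3,\alpha}\times\mathbb R^2$$
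as a smooth function of $A\in[0,A_0]$ and of glide-odd $b$ in a fixed ball of $L^\alpha$. Near $A=0$ this is the construction of Lemma 1. In particular $(\Phi,j)\in C^1\times C^0$ depends smoothly on $b$.

The Lax–Milgram theorem then gives a unique glide-odd solution $s\in H^1$ of (2.4). The map $\mathcal F(b)=-Ks$ is smooth and compact in $L^\alpha$, and it commutes with the reflection $x\to-x$. Its fixed points are the required solutions. If $b$ is even in $x$, then $v=q=0$.

*Stationary states.* Let $\mathcal C$ be the set of even $b$ in a small closed ball of $W^{1,9/4}$. For $b\in\mathcal C$, elliptic regularity shows that $\Phi$ is $C^3$-close to the pure roll. Hence Sec. III applies.

Equation (2.4) gives $\|s\|_{H^2}\lesssim h^{-3}$. With Lemma 4,
$$\|s\|_{W^{1,9/4}}\lesssim\|s\|_{H^1}^{8/9}\|s\|_{H^2}^{1/9}\lessapprox h^{1/9}.$$
So $\mathcal F$ maps $\mathcal C$ into itself for small $\epsilon$.

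For even variations of $b$ one has $q_1=0$, so Proposition 5 bounds the derivative of $\mathcal F$ in these directions by $O(\epsilon^{1/60})$. The set $\mathcal C$ is convex and closed in $L^\alpha$, and $\mathcal F$ is a uniform contraction on it. This proves (a). The fixed point has $\|b\|_{L^\alpha}\lesssim\epsilon^{1/7}$. By the implicit function theorem it is isolated among all even $b\in L^\alpha$.

*Linearization.* At this fixed point, $N$, $\Gamma$ and the linear functional $b_1\mapsto q_1(b_1)$ differ from their pure-fluid values by $O(\epsilon^{1/7})$. Proposition 5 therefore gives, in operator norm,
$$D\mathcal F=\Lambda\Pi+O(\epsilon^{1/60}),\qquad\Pi b_1=\chi\,q_1(b_1)/\mu.\tag{4.2}$$
With the pure-fluid functional $q_1$, the operator $\Pi$ is a bounded projection of rank one. Thus
$$(I-\Lambda\Pi)^{-1}=I+\Lambda(1-\Lambda)^{-1}\Pi.$$
For large enough $c_0$, the operator $I-D\mathcal F$ is invertible outside the window. Any nearby stationary or traveling state satisfies the normalization in (2.3) after a shift, with a nearby value of $A$. The implicit function theorem now gives (b).

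*Bifurcation.* Outside the window, $I-D\mathcal F$ is homotopic to $I-\Lambda\Pi$ through invertible operators. The Leray–Schauder index of the SOC is therefore $\operatorname{sgn}(1-\Lambda)$. A change of index along a continuous branch of fixed points of a compact map implies that other fixed points accumulate at that branch [12]. These fixed points $b_n$ are not even, because the SOC is isolated among even functions, locally uniformly in the parameters.

The mirror images $\check b_n$ are fixed points as well. By compactness, the normalized differences $b_n-\check b_n$ accumulate at null vectors of $I-D\mathcal F$. By (4.2), such a null vector is a multiple of $\chi$ up to a relative error $O(\epsilon^{1/60})$. Since $dv/dB\ne0$,
$$2v(b_n)=v(b_n)-v(\check b_n)\ne0$$
for large $n$. This proves (c).

Finally, (4.2) shows that the odd part of $b_n$ is $K\lambda Nq\chi/(2\Gamma)$, with the same relative error. Inserting this in (2.2) gives (d). ∎

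The mechanism can be read off from (4.1). A slow drift opens a channel of streamlines between the plates, and the Soret flux crossing this channel maintains a concentration contrast between neighboring rolls. The flux and the diffusive conductance of the channel are both proportional to $L$, so the contrast does not depend on $L$. The transition occurs when this contrast sustains the drift that caused it.

Choose $K_1>\max K_0$. For small $A_0$ the function $\Psi=A^2K_0(A)$ is increasing. Lemma 1 and Theorem 6 then give an unconditional statement: *for each fixed $-\Psi(A_0)<\psi<0$, the transition exists for small $L$, and $r^*$ converges as $L\to0$ to the reduced Rayleigh number of the pure roll with $\Psi(A)=|\psi|$.*

### B. Phase diagram for weak Soret coupling

Near onset the pure rolls obey $r-1\simeq g(N-1)$ with $g>0$ [13]. In the following, $\sim$ means that the ratio tends to 1.

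**Corollary 7.** *Let $\psi\to0^-$ and $L^2/|\psi|\to0$, with $A_0$ small and $K_1$ large. TWs bifurcate from the SOC branch $|\tilde\psi|/K_1\le A^2\le A_0^2$. Every such bifurcation point satisfies*
$$N^*-1\sim\frac{|\psi|}{k^2\tau_0},\qquad r^*-1\sim\frac{g}{k^2\tau_0}|\psi|+k^2\tau_0L.\tag{4.3}$$
*If $|\psi|/L$ also has a finite positive limit, $r$ has an interior minimum on this branch,*
$$r^s-1\sim2\sqrt{gL|\psi|}.\tag{4.4}$$
*The TWs leave the branch on the large-amplitude side of this turning point if $\lim|\psi|/L>(k^2\tau_0)^2/g$. They leave it on the small-amplitude side if the limit is smaller.*

*Proof.* On this branch $\epsilon\le L\sqrt{K_1/|\tilde\psi|}\to0$. The first relation in (4.3) follows from Theorem 6 and (2.6).

By (2.7) and the smooth dependence on $A$, the concentration shifts $\mathcal R/R_c$ from its pure-fluid value by
$$-A\,\frac{\langle bw\rangle}{\langle w_c\theta_c\rangle}+O(A^2\|b\|_{L^\alpha}).$$
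The lateral average of (2.4) gives the exact relation $\langle ws\rangle=\epsilon(N+\langle s_z\rangle)$. By the bound on the plates in Lemma 4, $|\langle s_z\rangle|\lessapprox h$. With $b=-Ks$ and $AK\epsilon=L|\tilde\psi|/A^2$, we obtain
$$r-1=\Big[g(N-1)+\frac{L|\psi|}{N-1}\Big]\big[1+O(A+\epsilon^{1/7})\big].\tag{4.5}$$

Inserting $N^*$ gives the second relation in (4.3). The first bracket is minimal at $N-1=\sqrt{L|\psi|/g}$. This value is interior to the branch when $|\psi|/L$ has a finite positive limit and $K_1$ is large, which gives (4.4). Comparing it with $N^*-1$ gives the last statement. ∎

### C. Comparison with earlier results

At the critical wave number the published pure-fluid coefficients are [13,14]
$$\tau_0^{-1}=\frac{19.65\,\sigma}{\sigma+0.5117},\qquad g=0.69942-\frac{0.00472}{\sigma}+\frac{0.00832}{\sigma^2}.$$
For $\sigma=10$, Corollary 7 becomes
$$r^*-1\simeq1.35|\psi|+0.52L,\qquad r^s-1\simeq1.672\sqrt{L|\psi|}.$$
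The two curves touch at $|\psi|/L\simeq0.39$.

The coefficient 1.672 is the exact limit that corresponds to the fit 1.636 of Ref. [1] and the model value 1.518 of Ref. [3]. The passage of the merging point through the turning point, found numerically in [1], is thus a property of the full equations.

Its position at $L=0.01$ is not yet asymptotic: Ref. [1] finds $|\psi|/L\approx1$. I expect, without proof, relative corrections of order $\epsilon^{1/4}$. The reason is that $\Gamma(t)-\Gamma$ grows like $\sqrt t$, while the concentration plumes occupy $t\lesssim\epsilon^{1/2}$. For those parameters $\epsilon^{1/4}$ is about $0.3$.

By (4.3), the Péclet number at the transition grows as $(|\psi|/L^2)^{1/2}$, and any other exponent is excluded. As I recall it, the boundary-layer estimate of Ref. [4] has the exponent $4/7$, which would make $r^*$ diverge as $L\to0$. I have not rechecked that value, and nothing above depends on it.

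## V. Conclusion

At small Lewis number, the linear response of the concentration to a drift is a square wave whose height is independent of the diffusivity. This proves that TWs bifurcate from SOC in the full field equations and reduces the position of the bifurcation to the pure-fluid criterion (1.1). For weak coupling it replaces two numerically determined lines of the phase diagram, and their point of contact, by exact asymptotic laws.

The results concern two-dimensional, glide-symmetric states of fixed wavelength. They confine all merging points on the branch considered to a shrinking window, but do not show that there is only one. The exponent $1/60$ is not claimed to be optimal. For strong coupling, regularity of the pure-fluid branch remains a hypothesis. Stability, the TW saddle node and the modulated waves of Ref. [1] are not treated.
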